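\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Optimal Regret for Multi-Player Bandits\\ against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study cooperative multi-player bandits, where $m$ players choose among $K$ arms and colliding players earn nothing, against an \emph{adaptive} adversary. Bubeck, Li, Peres and Sellke \cite{BLPS20} proved that the regret is linear when the players have no shared randomness, and left the case of shared randomness open. We settle it. Our algorithm has regret $\tilde\Oh(\sqrt{mKT}+mK)$ with high probability when collisions are observed. The leading term matches, up to logarithms, the minimax rate of a centralized learner facing an oblivious adversary. When collisions are not observed, the regret is $\tilde\Oh(K\sqrt{mT})$. We also prove two lower bounds: sublinear regret requires $\Omega(T)$ shared random bits, and player-specific rewards force regret $\Omega(T^{2/3})$.
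\end{abstract}

\section{Introduction}
In a multi-player bandit problem, $m$ players repeatedly choose among $K$ arms. A player who is alone on an arm collects its reward, and players who collide collect nothing. The players have no communication channel, and they try to earn as much as the best $m$ arms in hindsight. This is a basic cooperative congestion game and the standard model of radio devices sharing a spectrum \cite{BP24}.

With adversarial rewards, a single agent controlling all the players has minimax regret of order $\sqrt{mKT}$ \cite{ABL14,LKLS18}. Decentralized algorithms first reached $T^{2/3}$ \cite{ALK20}, then $\sqrt T$ for two players who observe collisions \cite{BLPS20}, and recently $\sqrt T$ for any number of players who do not \cite{Gan26}.

These decentralized bounds are for an \emph{oblivious} adversary, who fixes the rewards in advance. This excludes a jammer, or a competing network, that reacts to what the players do. A single player can withstand such an \emph{adaptive} adversary at essentially no cost \cite{ACFS02}. For several players, Bubeck et al.\ \cite[Proposition 1]{BLPS20} showed that it forces linear regret. Their proof needs the players to have no shared randomness, and for this reason they present it as only a partial justification of the oblivious model. The following question remains.

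\medskip
\noindent\textbf{Open Question (left open by \cite[Section 2.4]{BLPS20})} \emph{What regret can players with shared randomness guarantee against an adaptive adversary? Can they match a centralized learner?}

\subsection{Our Contribution and Techniques}
We answer the question with an algorithm that we call \emph{Gradient Ascent with Caratheodory Schedules} (GA-CS).

\medskip
\noindent\textbf{Informal Theorem} \emph{With shared randomness, GA-CS has regret $\tilde\Oh(\sqrt{mKT}+mK)$ with high probability against every adaptive adversary. Without collision information its regret is $\tilde\Oh(K\sqrt{mT})$.}
\medskip

\noindent The adversary may see every past action and every past coin. The shared randomness can therefore be a public random beacon.

\begin{table}[h]
\centering
\caption{Decentralized algorithms for adversarial multi-player bandits.}
\smallskip
\begin{tabular}{lcccc}
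\hline
Work & Regret & Adversary & Collisions seen & Shared coins\\
\hline
\cite{ALK20} & $\tilde\Oh(\mathrm{poly}(K)\,T^{2/3})$ & oblivious & yes & no\\
\cite{BLPS20}, $m=2$ & $\tilde\Oh(K^2\sqrt T)$ & oblivious & yes & no\\
\cite{BLPS20} & $\tilde\Oh(mK^{3/2}T^{1-1/(2m)})$ & oblivious & no & no\\
\cite{Gan26} & $\tilde\Oh(\mathrm{poly}(K)\sqrt T)$ & oblivious & no & no\\
This work & $\tilde\Oh(\sqrt{mKT}+mK)$ & \textbf{adaptive} & yes & yes\\
This work & $\tilde\Oh(K\sqrt{mT})$ & \textbf{adaptive} & no & yes\\
\hline
\end{tabular}
\end{table}

Against an oblivious adversary, shared randomness can be generated from a short seed \cite{BLPS20,Gan26}. Against an adaptive one it cannot. Moreover, even unlimited shared randomness does not always close the gap to a centralized learner.

\medskip
\noindent\textbf{Informal Theorem} \emph{Against an adaptive adversary, a secret key of $o(T)$ bits leaves the regret linear. If rewards may differ between players, the regret is $\Omega(T^{2/3})$ even with unlimited shared randomness.}
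\medskip

\noindent\textbf{Our Techniques} Communication costs regret, so the players can synchronize only about $\sqrt T$ times. In between they act on stale information. A learner that changes its distribution only $\sqrt T$ times suffers regret of order $T^{3/4}$ against an adaptive adversary \cite{CYLK20}.

Our setup resembles that of Dadi, Panageas, Skoulakis, Viano and Cevher \cite{DPSVC24}, which builds on \cite{PSVWC23}. They maintain a vector of marginals in a \emph{bounded-away polytope} and realize it by a sparse \emph{Caratheodory decomposition}. They use the freedom in this decomposition to place weight on a barycentric spanner \cite{AK04}, which gives exploration without changing the marginals.

We use the same freedom to give each player room to move alone. In our decompositions, a player sometimes receives a \emph{pair} of arms that nobody else can touch in that round. He may shift probability inside the pair without telling anyone, and he does so by gradient ascent \cite{Zin03}. The pairs play the role of the spanner: $\tilde\Oh(K)$ of them control every direction of the polytope (Lemma~\ref{lem:forests}). Because they are so few, they are also cheap to communicate.

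Over one epoch, staleness costs a quadratic form in the epoch's rewards. Gradient ascent on the pairs \emph{earns} a quadratic form in the same rewards. When its step size exceeds the global one by a polylogarithmic factor, the gain cancels the cost.

\subsection{Related Work}
\noindent\textbf{Multi-Player Bandits} The adversarial problem was posed in \cite{RSS16,LM22}. The closest works are \cite{BLPS20,Gan26}, which also combine slow and fast learners. An extension to non-oblivious adversaries is mentioned in \cite{ALK20}, but by \cite[Proposition 1]{BLPS20} no algorithm without shared randomness handles the adversary considered here. Shi and Shen \cite{SS21} give bounds that depend on how strongly the adversary can attack communication. Mahesh et al.\ \cite{MRXT22} study stochastic rewards with adversarial collisions.

\smallskip
\noindent\textbf{Communication through Collisions} Sending bits by collisions is due to \cite{BP19}. That a positive reward certifies the absence of a collision is used in \cite{LM22,BLPS20}. Gan \cite{Gan26} charges the delay of a message to the number of rewarding arms instead of elapsed time, and Section~\ref{sec:nosense} uses the same accounting.

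\smallskip
\noindent\textbf{Other Tools} Our schedules extend systematic sampling \cite{Mad49}, and our optimistic estimator is that of Exp3.P \cite{ACFS02}. Theorem~\ref{thm:key} combines the adversary of \cite{BLPS20} with an entropy argument familiar from \cite{Mau93,GT07}. Theorem~\ref{thm:het} is in the spirit of \cite{CYLK20}.

\section{Preliminaries and Results}
Fix $\delta\in(0,1)$ and let $L=\lceil C_0\log(KT/\delta)\rceil$ for a large absolute constant $C_0$. The notation $\Oh$ hides absolute constants, and $\tilde\Oh$ also hides powers of $L$. We use the following standard inequality, where $\E_t$ denotes expectation given the past.

\begin{lemma}[Concentration]\label{lem:conc}
Let $(X_t)_{t\in I}$ be adapted, for a fixed interval $I$. Let $\lambda>0$ be known at the start of $I$ and satisfy $\lambda|X_t|\le1$. With probability at least $1-2e^{-L}$,
\[\Big|\sum_{t\in I}(X_t-\E_tX_t)\Big|\le\lambda\sum_{t\in I}\E_tX_t^2+L/\lambda .\]
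\end{lemma}
\begin{proof}
Since $e^a\le1+a+a^2$ for $a\le1$, we have $\E_te^{\pm\lambda X_t}\le\exp(\pm\lambda\E_tX_t+\lambda^2\E_tX_t^2)$. Apply Markov's inequality to the two resulting supermartingales.
\end{proof}

We apply this lemma, or Azuma's inequality, to at most $\mathrm{poly}(K,T,L)$ sums. For large $C_0$, all these bounds hold together with probability at least $1-\delta$. This is what \emph{with high probability} means below.

\subsection{Multi-Player Bandits with an Adaptive Adversary}
Let $2\le m<K$. Each player knows $m$, $K$, $T$ and his own index.
\begin{framed}
\noindent At each round $t=1,\dots,T$:
\begin{enumerate}
\item The adversary sees all actions and all coins of earlier rounds, and picks $r_t\in[0,1]^K$.
\item A fresh random string is shown to all players. They may also toss private coins.
\item Each player picks an arm $j$. He receives $r_t(j)$ if he is alone on it, and $0$ otherwise.
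\item Each player observes only what he received. With \emph{collision information}, he also learns whether he collided.
\end{enumerate}
\end{framed}

\begin{definition}[Regret]
Let $V_t$ be the total reward received in round $t$. The regret is
\[R_T=\max_{S\subseteq[K],\,|S|=m}\ \sum_{t=1}^T\sum_{j\in S}r_t(j)-\sum_{t=1}^TV_t .\]
\end{definition}

For the upper bounds we may assume that $r_t\in\{0,1\}^K$. Indeed, let each player replace his observation by a Bernoulli variable with that mean. At most one player collects each arm, so this has the same law as facing an adversary who rounds each $r_t(j)$ independently. By Azuma's inequality, applied to each arm and to $\sum_tV_t$, the regret changes by $\Oh(m\sqrt{TL})$. This is within both of our bounds.

\subsection{Our Results}
\begin{theorem}[With collision information]\label{thm:with}
There is a strategy such that, against every adaptive adversary, with probability at least $1-\delta$,
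\[R_T=\Oh\big(\sqrt{mKT}\,L^{5/2}+mKL^5\big).\]
\end{theorem}

\begin{theorem}[Without collision information]\label{thm:without}
There is a strategy such that, against every adaptive adversary, with probability at least $1-\delta$,
\[R_T=\Oh\big(K\sqrt{mT}\,L^4\big).\]
\end{theorem}

For $K\ge8m$ and $T\ge K$, even a centralized learner with i.i.d.\ rewards has expected regret $\Omega(\sqrt{mKT})$ \cite{LKLS18}. In that range, and up to logarithms, Theorem~\ref{thm:with} is optimal in $m$, $K$ and $T$ once $T\ge mK$. Theorem~\ref{thm:without} is within a factor $\sqrt K$ of optimal.

Both strategies use $\Oh(L)$ bits of shared entropy per round. This is necessary up to the logarithm.

\begin{theorem}[Linear shared entropy is necessary]\label{thm:key}
Let $m=2$ and $K=3$, with collision information. Suppose that the only shared randomness is a secret key with at most $n$ bits of entropy. For every strategy, some adversary who sees only past actions forces $\E R_T\ge T/32-\sqrt{2nT}$.
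\end{theorem}

In the variant with \emph{player-specific rewards}, each player has his own reward vector, and the benchmark is the best fixed assignment of players to distinct arms.

\begin{theorem}[Player-specific rewards]\label{thm:het}
Let $m=K=2$, with player-specific rewards, collision information and unlimited shared randomness. For every strategy, some adaptive adversary forces $\E R_T=\Omega(T^{2/3})$.
\end{theorem}

A centralized learner has regret $\tilde\Oh(\sqrt T)$ in this variant, by running Exp3.P on the two assignments.

Section~\ref{sec:alg} presents GA-CS under the assumption that messages can be exchanged between epochs. Section~\ref{sec:impl} carries these messages by collisions. Section~\ref{sec:outline} gives the main steps of the remaining proofs, and the appendix completes them.

\section{Gradient Ascent with Caratheodory Schedules}\label{sec:alg}
\subsection{Implicit Description and Joint Sampling}
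The marginals of collision-free joint actions form the polytope $\X=\{x\in[0,1]^K:\sum_jx_j=m\}$. For $x\in\X$, write $h_j=\min\{x_j,1-x_j\}$.

\begin{definition}[Caratheodory schedule]
A \emph{schedule} gives each player a partition of $[0,1)$ into intervals, called \emph{cells}. Each cell is labelled by one arm or by a pair of arms. For every $z\in[0,1)$, the labels of the $m$ cells containing $z$ must be disjoint.

The schedule \emph{decomposes} $x$ if each $x_j$ equals the total length of the cells labelled $\{j\}$, plus half the total length of the pair cells containing $j$.
\end{definition}

To use a schedule, the players draw a shared uniform $z$, and each picks an arm from the label of his cell containing $z$. They never collide. If pairs are resolved by fair coins, the marginals are $x$. Each player needs to know only his own cells.

\begin{definition}[Admissible forest]
A \emph{star forest} is a partition of $[K]$ into stars, each with a center and zero or more leaves. Let $H_j$ be the sum of $h_k$ over the leaves $k$ of center $j$. The forest is \emph{admissible} if $H_j\le h_j$ for every center $j$.
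\end{definition}

\begin{lemma}[Schedules from forests]\label{lem:schedule}
For every $x\in\X$ and every admissible forest, there is a schedule with at most $3K$ cells that decomposes $x$. Its pair labels are edges of the forest, and the cells labelled by an edge $\{j,k\}$ have total length $2\min\{h_j,h_k\}$. If all $x_j$ are multiples of $1/Q$ for an integer $Q$, so are all cell endpoints.
\end{lemma}
\begin{proof}
Call a leaf $k$ \emph{light} if $x_k\le1/2$, and \emph{heavy} otherwise. We lay segments on a line, starting at $0$. For each center $j$ in turn, lay a segment of length $x_j-H_j\ge0$ labelled $\{j\}$. Then, for each light leaf $k$ of $j$, lay a segment of length $2h_k$ labelled $\{j,k\}$.

Starting where these segments end, mark consecutive arcs modulo $1$, one of length $2h_k$ for each heavy leaf $k$ of $j$. These arcs use no room on the line. Each heavy leaf $k$ gets a dedicated player, whose label is $\{j,k\}$ on its arc and $\{k\}$ elsewhere.

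If there are $q$ heavy leaves, the line has length
\[\sum_{j\text{ center}}x_j+\sum_{k\text{ light}}x_k-\sum_{k\text{ heavy}}(1-x_k)=m-q.\]
Cut it at the integers and give one unit piece to each of the other $m-q$ players.

Modulo $1$, a center $j$ appears on consecutive arcs of total length $x_j+H_j\le1$. A light leaf appears on one arc of length $2h_k\le1$. A heavy leaf appears only with its dedicated player. Hence the labels at each $z$ are disjoint.

The marginal of a center is $(x_j-H_j)+H_j$. That of a light leaf is $h_k=x_k$, and that of a heavy leaf is $1-2h_k+h_k=x_k$. Admissibility gives $h_k=\min\{h_j,h_k\}$ for a leaf $k$ of $j$. There are at most $(K-q)+(m-q)+3q\le3K$ cells, and the claim on endpoints follows from the construction.
\end{proof}

For example, take $x=(\frac23,\frac23,\frac23)$ and the single edge $\{1,2\}$. For $z<\frac13$ the two players take arms $1$ and $2$. For $z\ge\frac13$ the first takes arm $3$ and the second chooses in $\{1,2\}$. The forest without edges gives systematic sampling, which is an ordinary Caratheodory decomposition of $x$. We call it the \emph{plain} schedule.

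\subsection{Spanning Pairs and Bounded-Away Polytopes}
For $\Delta\in\R^K$, define the weighted variance
\[\V(\Delta)=\min_{c\in\R}\sum_jh_j(\Delta_j-c)^2.\]
A few admissible forests control it for all $\Delta$ at once.

\begin{lemma}[Spanning pairs]\label{lem:forests}
Let $x\in\X$ satisfy $h_j\ge2^{-L}$ for all $j$, and let $N=5L$. One can construct admissible forests $F_1,\dots,F_N$ such that, for every $\Delta\in\R^K$,
\[\V(\Delta)\le N\sum_{f=1}^N\ \sum_{\{j,k\}\in F_f}\min\{h_j,h_k\}\,(\Delta_j-\Delta_k)^2 .\]
\end{lemma}
\begin{proof}
For an edge set $F$, let $\mathcal E(F)$ denote the inner sum. Round $h_j$ down to a power of two $a_j$. This splits the arms into at most $L$ classes of equal weight. Among all subsets of a class whose size is a power of two, let $C$ have the largest total weight $W$. Let $c$ be the mean of $\Delta$ on $C$, and put $Z=\sum_{k\in C}a_k(\Delta_k-c)^2$.

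Identify $C$ with a hypercube. Its edge set $F_C$ is a union of at most $L$ matchings. Each matching is admissible if the endpoint with larger $h$ is the center. The hypercube Laplacian has spectral gap $2$, so $Z\le\mathcal E(F_C)/2$. This also holds when $|C|=1$.

By the choice of $C$, every class splits into at most two parts of weight at most $W$. So the arms outside $C$ form at most $2L$ such parts. Fix a part $P$. Lay its arms as consecutive intervals of lengths $a_j$ starting at $0$, and separately tile $[0,W)$ in the same way with the arms of $C$. Let $F_P$ join $j\in P$ to $k\in C$ when their intervals overlap.

All lengths are powers of two, so $F_P$ is a star forest and each overlap has length $\min\{a_j,a_k\}$. The overlaps at $j\in P$ sum to $a_j$, and those at $k\in C$ sum to at most $a_k$. Using $(\Delta_j-c)^2\le2(\Delta_j-\Delta_k)^2+2(\Delta_k-c)^2$ on each edge gives
\[\sum_{j\in P}a_j(\Delta_j-c)^2\le2\mathcal E(F_P)+2Z .\]

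We split $F_P$ into two admissible forests. A star with one edge is oriented as above. In any other star, the center $j$ has at most $\rho$ leaves of weight $a_j/\rho$, for an even integer $\rho$. Put at most $\rho/2$ of them in each forest. Since $h_k<2a_k$, each half has $H_j\le a_j\le h_j$.

This gives at most $5L$ forests, which we pad with edgeless ones. Finally,
\[\V(\Delta)\le2\sum_ja_j(\Delta_j-c)^2\le(4L+1)\,\mathcal E(F_C)+4\sum_P\mathcal E(F_P).\qedhere\]
\end{proof}

Fix an integer epoch length $D$ with $4KL/m\le D\le T$, and set
\[\mu=\frac{2KL}{mD}\le\frac12,\qquad Q=KD,\qquad\theta=\frac1{36D},\qquad\eta=\frac{\theta}{54N^2}.\]
Given scores $G\in\R^K$, let $p_j=1/(1+e^{-\eta(G_j-\tau)})$, where $\tau$ is chosen so that $\sum_jp_j=m$. As in \cite{DPSVC24}, we move $p$ into the \emph{bounded-away polytope} $(1-\mu)\X+\mu\frac mK\mathbf 1$ by forming $(1-\mu)p+\mu\frac mK\mathbf 1$. We then round the prefix sums of this vector down to multiples of $1/Q$, and call the result $x(G)$.

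The rounding preserves the sum and changes each coordinate by at most $1/Q\le\mu/(2K)$. Hence $x=x(G)$ lies in $\X$ and satisfies
\begin{equation}\label{eq:away}
x_j\ge(1-\mu)p_j+L/D,\qquad1-x_j\ge(1-\mu)(1-p_j)+1/Q .
\end{equation}
In particular $p_j\le2x_j$, $\ p_j(1-p_j)\le2h_j$, and $h_j\ge1/Q\ge2^{-L}$.

\subsection{The Algorithm}
Player $1$ is the \emph{leader} and the others are \emph{followers}. Time is cut into epochs of $D$ rounds, the last of which may be shorter.

\begin{framed}
\noindent\textbf{Algorithm 1 (GA-CS).} Start with $G=0$. In each epoch:
\begin{enumerate}
\item The leader computes $x=x(G)$, the plain schedule $\mathcal S_0$, and the schedules $\mathcal S_1,\dots,\mathcal S_N$ given by Lemmas~\ref{lem:schedule} and~\ref{lem:forests}. Each player receives his own cells.
\item Each cell of $\mathcal S_0$ gets a counter, set to $0$. Each pair cell $e$ gets a variable $Y_e=0$ and a weight $\omega_e=\mathrm{length}(e)/(3N)$.
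\item In each round, the shared string selects a type in \{\emph{estimate}, \emph{idle}, \emph{adapt}\}, an index $f\in[N]$, and a multiple $z$ of $1/Q$ in $[0,1)$, uniformly and independently.
\begin{itemize}
\item In estimate and idle rounds, each player plays the arm of his cell of $\mathcal S_0$ containing $z$. In estimate rounds he adds his reward to that cell's counter.
\item In adapt rounds, each player uses his cell $e$ of $\mathcal S_f$ containing $z$. If it has one arm, he plays it. If it has two arms $j<k$, let $y_e$ be the projection of $\theta Y_e$ onto $[-\frac14,\frac14]$. He plays $j$ with probability $\frac12+y_e$, and $k$ otherwise. If $\omega_e\ge L/D$, he then adds to $Y_e$ the estimate
\[\hat d_{e,t}=\frac1{\omega_e}\left(\frac{r_t(j)\mathbf 1\{j\text{ played}\}}{1/2+y_e}-\frac{r_t(k)\mathbf 1\{k\text{ played}\}}{1/2-y_e}\right).\]
\end{itemize}
\item The leader collects the counters. Let $n_j$ be their sum for arm $j$. She adds $u_j=(3n_j+1)/x_j$ to $G_j$.
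\end{enumerate}
\end{framed}

Note that $\omega_e$ is the probability that cell $e$ is used in a given round.

To allow for communication, we analyze the algorithm under interruptions. Before the coins of Step 3 are drawn, the adversary may \emph{mute} any set of players. A muted player plays as prescribed but updates nothing in that round. If all players are muted, they may play arbitrarily. A round is \emph{spoiled} if some player is muted. The \emph{mass} of a set of rounds is the sum of $\|r_t\|_1$ over that set.

\begin{theorem}[Regret of GA-CS]\label{thm:core}
Run Algorithm 1 for at most $T$ rounds, and let $\sigma$ be the mass of the spoiled rounds. With high probability, the regret is at most
\[\Oh\big(mDL^3+KL^2\,T/D\big)+5\sigma .\]
\end{theorem}

\section{Implementing Algorithm 1 through Collisions}\label{sec:impl}
\subsection{The Exchange}
There are at most $3K(N+1)$ cells, and each cell or counter takes $\Oh(L)$ bits. So Steps 4 and 1 can be carried out by an \emph{exchange} with a fixed number $B=\Theta(KL^2)$ of bit positions, in four phases of fixed lengths:
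\begin{enumerate}
\item The leader tells each follower which past epoch to report on, if any, and which range of positions in phase 2 is his.
\item The followers send their counters.
\item The leader tells each follower which range of positions in phase 4 is his.
\item The leader sends each follower his new cells.
\end{enumerate}
In phases 1 and 3, each follower has $\Oh(L)$ positions fixed in advance. Unused positions are ignored.

If a value of $D$ chosen below exceeds $T$, the claimed bound follows from $R_T\le mT\le mD$. We therefore assume $D\le T$.

\subsection{With Collision Information}
\begin{proof}[Proof of Theorem~\ref{thm:with}]
Take $D=\max\{\lceil\sqrt{KT/(mL)}\rceil,\ 6B+12KL\}$. Run one copy of Algorithm 1 on the odd epochs and another on the even epochs. The first schedules of both copies are known to everyone. During epoch $w\ge2$, the players exchange the counters of epoch $w-1$ and the cells of epoch $w+1$.

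The $c$-th idle round of the epoch carries bit position $c$. Let $i$ be the follower concerned, and let $a$ be his arm under $\mathcal S_0$ in this round. The leader knows $a$.
\begin{itemize}
\item When the leader sends, she plays $a$ for a $1$ and her own arm for a $0$.
\item When the follower sends, the leader plays $a$. The follower stays on $a$ for a $1$ and moves to another arm for a $0$.
\end{itemize}
In both cases the receiver's collision indicator equals the bit, and the team loses at most $3$ compared with following $\mathcal S_0$.

By Lemma~\ref{lem:conc} with $\lambda=1/2$, with high probability every full epoch has at least $D/6-2L\ge B$ idle rounds. On this event, the execution coincides with one in which all exchanges are guaranteed to finish. Idle rounds update no learning variable. So Theorem~\ref{thm:core} applies to each copy with $\sigma=0$, treating the other copy and the exchanges as part of the adversary.

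The total regret is at most the sum of the two regrets plus $3B\lceil T/D\rceil$. This is $\Oh(mDL^3+KL^2T/D)$, which gives the claim.
\end{proof}

\subsection{Without Collision Information}\label{sec:nosense}
Now a bit can be read only from a rewarding arm, and the players cannot agree on the round in which an exchange ends. We run a single copy of Algorithm 1 and start each epoch with its exchange. The players then phase out communication gradually.

Let $M=m+2B$ and $A=MKL$. In each round, the shared string supplies three more independent variables: a uniform arm $J_t$, a uniform \emph{tag} in $[m]\cup([B]\times\{0,1\})$, and an integer $\zeta_t\ge0$ with $\Pr(\zeta_t\ge s)=8^{-s}$.

\begin{definition}[Service action]
A player performing the service action plays arm $J_t+1$ (modulo $K$), with these exceptions.
\begin{itemize}
\item If the tag is his own index, he plays $J_t$.
\item If the tag is $(c,b)$ and he knows that he is the receiver of position $c$, he plays $J_t$.
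\item If the tag is $(c,b)$ and he is the sender of position $c$, he plays $J_t$ unless he knows that the bit equals $b$.
\end{itemize}
A follower who has not finished phase 1 acts as a sender of an unknown bit at every position of phase 2.
\end{definition}

Each player has a \emph{stage} $s$, reset to $0$ at the start of each epoch. He behaves as follows.
\begin{itemize}
\item If $\zeta_t\ge s-1$, he performs the service action and is muted.
\item If $\zeta_t=s-2$, he follows Algorithm 1 and is muted.
\item If $\zeta_t\le s-3$, he follows Algorithm 1 and is not muted.
\end{itemize}
He counts a \emph{tick} when the tag is his index, $\zeta_t\ge s$, and he receives reward $1$. After $100L$ ticks in a stage, he moves to the next one. A receiver at stage $0$ who plays $J_t$ under the tag $(c,b)$ and receives reward $1$ concludes that bit $c$ equals $b$.

In phase 1, the leader asks for the counters of the last epoch in which she left stage $0$. She takes the counters to be zero for all epochs in which she did not.

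\begin{lemma}[Staged communication]\label{lem:stages}
With high probability, the following hold in every epoch.
\begin{enumerate}
\item[(a)] The stages of any two players always differ by at most one.
\item[(b)] No bit is misread, and the exchange is complete before anyone leaves stage $0$.
\item[(c)] The spoiled rounds have mass $\Oh(K^2L^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a tag, a level $s\le L$ and an interval $I$. Let $n$ count the rounds of $I$ that have this tag, $\zeta_t\ge s$ and $r_t(J_t)=1$. The conditional probabilities of these events sum to $\nu=L\cdot\mathrm{mass}(I)/(8^sA)$. Lemma~\ref{lem:conc} with $\lambda=1/2$ gives, for all such choices,
\begin{equation}\label{eq:ticks}
\nu/2-2L\le n\le3\nu/2+2L .
\end{equation}
Thus a completed stage $s$ has mass at least $65\cdot8^sA$. As the total mass is at most $KT$, no stage exceeds $L$. If a player suffers no collision in the rounds where he could tick, then his stage $s$, completed or not, has mass at most $204\cdot8^sA$.

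(a) We use induction on time. While (a) holds, any round in which a player at stage $s$ could tick has $\zeta_t\ge s$. All players then perform the service action, so he suffers no collision. If (a) failed for the first time, one player would be at some stage $s+1$ and another at stage $s-1$. The mass of the epoch so far would be at least $65\cdot8^sA$, and at most $204A\sum_{s'<s}8^{s'}<30\cdot8^sA$. This is a contradiction.

(b) When a receiver is at stage $0$, all players perform the service action by (a). A reward on $J_t$ shows that the sender is elsewhere, so the bit is read correctly.

By \eqref{eq:ticks}, every interval of mass at least $6A$ contains, for each tag, a round with that tag and $r_t(J_t)=1$. While all players are at stage $0$, such an interval completes the first unfinished phase. One round has mass at most $K\le A$, so the four phases finish within mass $28A<65A$.

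(c) The rounds in which the smallest stage equals $s$ form an interval. It lies within stage $s$ of one player, so its mass is at most $204\cdot8^sA$. A round in it is spoiled only if $\zeta_t\ge s-2$. Apply Lemma~\ref{lem:conc} to $\|r_t\|_1\mathbf 1\{\zeta_t\ge s-2\}$ with $\lambda=1/K$, over all intervals. The spoiled mass in this interval is at most $2\cdot8^{2-s}\cdot204\cdot8^sA+KL=\Oh(A)$. Summing over $s\le L$ gives $\Oh(AL)=\Oh(K^2L^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:without}]
Suppose that (a) and (b) have held so far. If some player is unmuted, then all players hold their cells and follow Algorithm 1. Counters can be nonzero only in epochs where the leader leaves stage $0$, and the counters of each such epoch are delivered in the next one. So the leader computes the correct scores.

The variables that determine muting are independent of the coins of Step 3, and we may draw them first. Up to the first failure of (a) or (b), the execution is therefore a run of Algorithm 1 with muting. For the analysis, we mute everyone after such a failure.

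By Theorem~\ref{thm:core} and Lemma~\ref{lem:stages}, with high probability there is no failure and $R_T=\Oh(mDL^3+K^2L^4T/D)$. Take $D=\lceil4KL\sqrt{T/m}\rceil$.
\end{proof}

\section{Proof Outlines}\label{sec:outline}
\subsection{Regret Analysis}
We track the potential
\[\Phi(G)=\min_{\tau\in\R}\Big\{m\tau+\frac1\eta\sum_j\log\big(1+e^{\eta(G_j-\tau)}\big)\Big\},\]
whose minimizer is the $\tau$ that defines $p$.

Fix an epoch $I$. Let $\Delta=\sum_{t\in I}r_t$, let $\sigma_j$ be the part of $\Delta_j$ that comes from spoiled rounds, and put $\sigma_I=\sum_j\sigma_j$. Let $\hat r_t(j)$ be $3/x_j$ times the increase of $n_j$ in round $t$. Let $y_{e,t}$ be the value of $y_e$ at the start of round $t$, and set $\hat d_{e,t}=0$ when $Y_e$ is not updated.

\begin{lemma}[Cost of staleness]\label{lem:cost}
With high probability, in every epoch,
\[\Phi(G+u)-\Phi(G)\le\sum_{t\in I}\ip p{\hat r_t}+6\eta\V(\Delta)+3KL+\sigma_I .\]
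\end{lemma}

The term $\eta\V(\Delta)$ can be of order $\eta mD^2$, which would sum to nearly linear regret. The pair cells recover it.

\begin{lemma}[Gain of the pairs]\label{lem:gain}
With high probability, in every epoch,
\[\sum_{t\in I}\sum_e\omega_ey_{e,t}\hat d_{e,t}\ge6\eta\V(\Delta)-6KNL-\sigma_I .\]
\end{lemma}

Both lemmas hold for the realized vector $\Delta$, so it does not matter how the adversary chose it. Combining them removes $\V(\Delta)$. What remains estimates the team's reward, and the potential telescopes. Appendices~\ref{app:est} and~\ref{app:regret} give the complete proofs.

\subsection{Lower Bounds}
For Theorem~\ref{thm:key}, two players can be unpredictable and avoid collisions only if their actions are correlated given the past. Each correlated round uses up entropy from the key.

For Theorem~\ref{thm:het}, only the first player sees which assignment is better, and he cannot act on this alone. The adversary repeatedly picks one of two drifts that the second player cannot distinguish without a collision. Appendix~\ref{app:lower} gives both proofs.

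\section{Conclusion}
With shared randomness, multi-player bandits admit $\tilde\Oh(\sqrt T)$ regret against adaptive adversaries, whether or not collisions are observed. When they are observed, the centralized rate is attained up to logarithms and an additive $\tilde\Oh(mK)$. The result needs linearly many shared bits, and it fails for player-specific rewards. We do not know whether the extra factor $\sqrt K$ in Theorem~\ref{thm:without} is necessary.

\appendix
\begin{center}\textsc{Appendix}\end{center}

\section{Properties of the Estimators}\label{app:est}
In Appendices~\ref{app:est} and~\ref{app:regret}, $\E_t$ conditions on the past, on $r_t$ and on the muted set. Call a pair cell \emph{live} if $\omega_e\ge L/D$.

An unmuted player never collides. So $\E_t\hat r_t(j)$ lies in $[0,r_t(j)]$, and it equals $r_t(j)$ in unspoiled rounds. For a live cell $e$ with arms $j<k$, the mean $\E_t\hat d_{e,t}$ equals $r_t(j)-r_t(k)$ if its owner is unmuted, and $0$ otherwise. Moreover,
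\[0\le\hat r_t(j)\le\frac3{x_j},\qquad\E_t\hat r_t(j)^2\le\frac3{x_j},\qquad|\hat d_{e,t}|\le\frac4{\omega_e},\qquad\E_t\hat d_{e,t}^{\,2}\le\frac{16}{\omega_e}.\]

\begin{lemma}[Estimator bounds]\label{lem:est}
With high probability, the following hold for every epoch, every arm $j$, and every live cell $e$ with arms $j<k$.
\begin{enumerate}
\item[(i)] $|u_j-\Delta_j|\le\sigma_j+5\sqrt{DL/x_j}\le6D$.
\item[(ii)] $|Y_e|\le9D$ throughout the epoch. At its end, $|Y_e-(\Delta_j-\Delta_k)|\le\sigma_j+\sigma_k+8\sqrt{DL/\omega_e}$.
\item[(iii)] $\sum_{t\in I}\hat d_{e,t}^{\,2}\le48D/\omega_e$.
\item[(iv)] Over the whole run, $\sum_t\E_t\hat r_t(j)\le G^{\mathrm{end}}_j+3DL$, where $G^{\mathrm{end}}$ is the final score vector.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item follows from Lemma~\ref{lem:conc}, using $x_j\ge L/D$ and $\omega_e\ge L/D$.

(i) Take $\lambda=\frac13\sqrt{x_jL/D}\le x_j/3$. Then $\sum_{t\in I}\hat r_t(j)$ is within $4\sqrt{DL/x_j}$ of the sum of its conditional means, which is within $\sigma_j$ of $\Delta_j$. The remaining term of $u_j$ is $1/x_j\le\sqrt{DL/x_j}\le D$.

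(ii) Take $\lambda=\frac14\sqrt{\omega_eL/D}\le\omega_e/4$ on each prefix of the epoch. The deviation is at most $8\sqrt{DL/\omega_e}\le8D$. The conditional means sum to at most $D$ in absolute value. Over the whole epoch, their sum is within $\sigma_j+\sigma_k$ of $\Delta_j-\Delta_k$.

(iii) With $\lambda=1$, the cell is used at most $2\omega_eD+L\le3\omega_eD$ times. Each use contributes at most $16/\omega_e^2$.

(iv) Take $\lambda=1/(3D)$ on the whole run. Each epoch contributes at most $1/x_j$ to $\lambda\sum_t\E_t\hat r_t(j)^2$, and this is the extra term in $u_j$.
\end{proof}

\section{Regret Analysis: Proof of Theorem~\ref{thm:core}}\label{app:regret}
We work on the event of Lemma~\ref{lem:est}.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $c$ attain the minimum in $\V(\Delta)$. It is a weighted mean of the $\Delta_j$, so $c\in[0,D]$. By Lemma~\ref{lem:est}(i), $\eta|u_j-c|\le7\eta D\le1$.

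For $|a|\le1$ we have $\log(1-p_j+p_je^a)\le p_ja+p_j(1-p_j)a^2$. This follows by applying $e^b\le1+b+b^2$ to $a$ times a centered Bernoulli variable. Bounding $\Phi(G+u)$ by its objective at $\tau+c$, and using $\sum_jp_j=m$, gives
\begin{align*}
\Phi(G+u)-\Phi(G)&\le mc+\frac1\eta\sum_j\log\big(1-p_j+p_je^{\eta(u_j-c)}\big)\\
&\le\ip pu+\eta\sum_jp_j(1-p_j)(u_j-c)^2 .
\end{align*}
Since $p_j\le2x_j$, the first term is at most $\sum_{t\in I}\ip p{\hat r_t}+2K$. By \eqref{eq:away} and Lemma~\ref{lem:est}(i), the second is at most
\[6\eta\sum_jh_j\Big[(\Delta_j-c)^2+\sigma_j^2+\frac{25DL}{x_j}\Big]\le6\eta\V(\Delta)+3\eta D\sigma_I+150\eta DKL .\]
Here we used $h_j\le\min\{x_j,\frac12\}$ and $\sigma_j\le D$. The lemma follows from $150\eta D\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Consider a live cell $e$ with arms $j<k$. By Lemma~\ref{lem:est}(ii), $|\theta Y_e|\le1/4$ throughout the epoch. So the projection is inactive and $y_{e,t}=\theta\sum_{s\in I,\,s<t}\hat d_{e,s}$. Writing $Y_e$ for the final value and using Lemma~\ref{lem:est}(iii),
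\[\omega_e\sum_{t\in I}y_{e,t}\hat d_{e,t}=\frac{\theta\omega_e}2\Big(Y_e^2-\sum_{t\in I}\hat d_{e,t}^{\,2}\Big)\ge\frac{\theta\omega_e}2Y_e^2-24\theta D .\]
Lemma~\ref{lem:est}(ii) and $\sigma_j+\sigma_k\le2D$ give
\[Y_e^2\ge\tfrac13(\Delta_j-\Delta_k)^2-64DL/\omega_e-2D(\sigma_j+\sigma_k).\]
As $\theta D=1/36$, we obtain
\begin{equation}\label{eq:cell}
\omega_e\sum_{t\in I}y_{e,t}\hat d_{e,t}\ge\frac\theta6\,\omega_e(\Delta_j-\Delta_k)^2-2L-\omega_e(\sigma_j+\sigma_k).
\end{equation}
This also holds for a pair cell that is not live, because then the left side is $0$ and $\theta\omega_eD^2\le L$.

Now sum \eqref{eq:cell} over the at most $3KN$ pair cells. The cells containing a given arm have total weight at most $1$, so the last terms cost at most $\sigma_I$. By Lemma~\ref{lem:schedule}, the cells of an edge $\{j,k\}\in F_f$ have total weight $2\min\{h_j,h_k\}/(3N)$. By Lemma~\ref{lem:forests}, the first terms therefore sum to at least
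\[\frac\theta6\cdot\frac2{3N^2}\,\V(\Delta)=6\eta\V(\Delta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Put $W_t=\ip p{\hat r_t}+\sum_e\omega_ey_{e,t}\hat d_{e,t}$. There are at most $2T/D$ epochs. Summing Lemmas~\ref{lem:cost} and~\ref{lem:gain} over them gives
\begin{equation}\label{eq:tele}
\Phi(G^{\mathrm{end}})\le\Phi(0)+\sum_tW_t+2\sigma+\Oh(KL^2T/D).
\end{equation}
Taking $\tau=\eta^{-1}\log(K/m)$ shows that $\Phi(0)\le\eta^{-1}m\log(eK/m)=\Oh(mDL^3)$.

Since $\log(1+e^a)\ge\max\{a,0\}$, we have $\Phi(G)\ge\sum_{j\in S}G_j$ for every set $S$ of $m$ arms. Lemma~\ref{lem:est}(iv) then yields
\begin{equation}\label{eq:comp}
\max_{|S|=m}\sum_t\sum_{j\in S}r_t(j)\le\Phi(G^{\mathrm{end}})+3mDL+\sigma .
\end{equation}

It remains to compare $W_t$ with the team's reward $V_t$. Write $j_e<k_e$ for the arms of cell $e$. Every schedule decomposes $x$, and cells that are not live have $y_{e,t}=0$. Hence, in an unspoiled round,
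\[\E_tV_t=\ip x{r_t}+\sum_e\omega_ey_{e,t}\big(r_t(j_e)-r_t(k_e)\big)\ge\E_tW_t-\mu m,\]
where the inequality uses $x\ge(1-\mu)p$. In a spoiled round, $\E_tW_t\le2\|r_t\|_1$ and $V_t\ge0$.

Each player contributes at most $6$ to $|W_t|$, so $|W_t-V_t|\le7m$. By Azuma's inequality, with high probability,
\begin{equation}\label{eq:azuma}
\sum_tW_t\le\sum_tV_t+\mu mT+2\sigma+\Oh(m\sqrt{TL}).
\end{equation}
Finally, $\mu mT=2KLT/D$ and $m\sqrt{TL}\le mDL+KT/D$. Combining \eqref{eq:tele}, \eqref{eq:comp} and \eqref{eq:azuma} proves the theorem.
\end{proof}

\section{Lower Bounds}\label{app:lower}
\subsection{Proof of Theorem~\ref{thm:key}}
Let $a_t$ and $b_t$ be the two actions in round $t$, and let $\mathcal H_t$ list the actions before round $t$. Suppose that, given $\mathcal H_t$, some player plays some arm with probability at least $3/4$. Then the adversary gives the first such arm reward $0$ and the other arms reward $1$. Otherwise it gives all arms reward $1$.

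The rewards are functions of $\mathcal H_t$. So $a_t$ is a function of $(U,\mathcal H_t)$ and $b_t$ is a function of $(U',\mathcal H_t)$, where $U$ and $U'$ consist of the key and the respective player's private coins. The chain rule for mutual information gives
\[I(U;U'\mid\mathcal H_t)=I(U,a_t;\,U',b_t\mid\mathcal H_t)\ge I(a_t;b_t\mid\mathcal H_t)+I(U;U'\mid\mathcal H_{t+1}).\]
Hence $\sum_tI(a_t;b_t\mid\mathcal H_t)\le I(U;U')\le n$.

Let $\varepsilon_t$ be the total variation distance between the law of $(a_t,b_t)$ given $\mathcal H_t$ and the product of its marginals. By the inequalities of Pinsker and Jensen, $\sum_t\E\varepsilon_t\le\sqrt{nT/2}$.

Call $2-V_t$ the team's loss. In a round of the first kind, its conditional mean is at least $3/4$. In a round of the second kind, each player has two arms of probability at least $1/8$, and one of these arms is common to both players. They collide with probability at least $1/64-\varepsilon_t$, so the mean loss is at least $1/32-2\varepsilon_t$.

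If there are $T_1$ rounds of the first kind, the best two arms lose at most $2T_1/3$. Therefore
\[\E R_T\ge\E\Big[\frac{T_1}{12}+\frac{T-T_1}{32}\Big]-\sqrt{2nT}\ge\frac T{32}-\sqrt{2nT}.\tag*{$\square$}\]

\subsection{Proof of Theorem~\ref{thm:het}}
Player $2$ always has reward $1$ on both arms. Player $1$ has rewards $(1+g_t)/2$ and $(1-g_t)/2$ on arms $1$ and $2$, where $g_t\in[-1,1]$. Let $\xi_t=1$ if player $2$ plays arm $2$, and $\xi_t=-1$ otherwise. Let $\chi_t$ indicate a collision, and put $\Gamma_t=\sum_{s<t}g_s$.

The team receives at most $3/2+\xi_tg_t/2-\chi_t$ in round $t$. The best assignment receives $3T/2+|\Gamma_{T+1}|/2$ in total. Let $\bar\xi_t$ be the mean of $\xi_t$ given the past. The adversary knows $\bar\xi_t$, and it depends only on past coins of the players and past collisions. Since $g_t$ is chosen before the coins of round $t$,
\begin{equation}\label{eq:het}
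\E R_T\ge\E\Big[\frac12\Big(|\Gamma_{T+1}|-\sum_t\bar\xi_tg_t\Big)+\sum_t\chi_t\Big].
\end{equation}

\emph{The adversary.} Let $n=\lceil T^{1/3}\rceil\ge2$, and cut time into $\lfloor T/n\rfloor$ blocks of $n$ rounds. A block is \emph{active} if $|\Gamma_t|<n^2$ at its start. Outside active blocks, $g_t=0$. At the start of an active block the adversary draws a uniform sign $\beta$, and during the block it plays
\[g_t=\tfrac34\,\mathrm{sgn}\big(\Gamma_t/n^2-\bar\xi_t\big)+\tfrac14\beta,\qquad\text{with }\mathrm{sgn}(0)=1 .\]

In active blocks, $g_t(\Gamma_t/n^2-\bar\xi_t)\ge\frac12|\Gamma_t/n^2-\bar\xi_t|$. Also $|\Gamma_{T+1}|\le n^2+n\le\frac32n^2$, so
\[\sum_tg_t\Gamma_t/n^2\le\Gamma_{T+1}^2/(2n^2)\le\tfrac34|\Gamma_{T+1}|.\]
Define the \emph{cost} of an active block as the sum of $\chi_t+\frac14|\Gamma_t/n^2-\bar\xi_t|$ over its rounds. Substituting the last two bounds into \eqref{eq:het} gives
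\[\E R_T\ge\E\Big[\tfrac18|\Gamma_{T+1}|+\text{total cost of the active blocks}\Big].\]

\emph{The cost of a block.} Fix the past before an active block, and fix the players' coins inside it. Compare the two runs $\beta=+1$ and $\beta=-1$. If either has a collision, their costs sum to at least $1$.

Otherwise, player $2$ has the same view in both runs, so they share the sequence $\bar\xi_t$. Whenever $\Gamma_t^+\ge\Gamma_t^-$, we then have $g_t^+-g_t^-\ge1/2$. By induction, $\Gamma_t^+-\Gamma_t^-\ge i/2$ after $i$ rounds of the block. By the triangle inequality, the two costs sum to at least
\[\frac14\sum_{i=0}^{n-1}\frac i{2n^2}=\frac{n-1}{16n}\ge\frac1{32}.\]
So every active block has conditional expected cost at least $1/64$.

If all blocks are active with probability at least $1/2$, then $\E R_T\ge\lfloor T/n\rfloor/128$. Otherwise $|\Gamma_{T+1}|\ge n^2$ with probability at least $1/2$, and $\E R_T\ge n^2/16$. Both bounds are $\Omega(T^{2/3})$.\hfill$\square$

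\end{document}
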